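\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}

\title{$\Lambda$-coalescents with erosion and fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the blocks of a partition of $\N$ merge as in a $\Lambda$-coalescent,
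lose each of their elements at rate $d$, and split according to a
dislocation measure $\nu$. We study the restriction to $\{1,\dots,n\}$ of
the stationary distribution. For Kingman's coalescent and $\nu=0$,
Foutel-Rodier, Lambert and Schertzer found the limits in probability of the
rescaled number of blocks and of the empirical distribution of their sizes.
We show that for every $\Lambda$ without dust, every $\nu$ and every $d>0$,
the number of blocks is almost surely equivalent to $\psi^{-1}(dn)$, where
$\psi$ is the branching mechanism associated with $\Lambda$. We deduce the
almost sure behavior of the small blocks and of the small asymptotic
frequencies. For $\nu=0$ we obtain the joint fluctuations of the numbers of
blocks of all sizes. They are Gaussian for Kingman's coalescent and stable
for the Beta-coalescents that come down from infinity. Finally, we treat
binary fragmentation without erosion, where the number of blocks has a
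random equivalent and the limiting size distribution is different.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The genes of a species do not all have the same history, because
hybridization occasionally carries a gene from one species into another.
\citet{FLS} modeled this by following $n$ genes into the past and grouping
them according to the ancestral species that hosts them. Two groups merge
when their hosts find a common ancestor, and a gene leaves its group at the
time it was transferred. The resulting process is Kingman's coalescent with
erosion. Its stationary distribution describes how a present-day genome is
scattered among remote ancestral species.

In this model a species has one daughter at a time, and a transfer involves
one gene. Allowing for radiations leads to multiple mergers, and allowing
for the transfer of a fraction of the genome leads to dislocations.
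\citet{FLS} predicted that their description of the small blocks should
extend to $\Lambda$-coalescents and to a large class of binary
fragmentations, and left both questions open. Their proof uses the
reversibility of an auxiliary birth-death chain, which, as they observe, is
lost with multiple mergers. We address both questions by a different method,
which also gives sharper results for the original model.

\subsection{$\Lambda$-coalescents with erosion and fragmentation}

A mass-partition is a sequence $s_1\ge s_2\ge\dots\ge0$ with sum at most $1$.
The $s$-paintbox of a set gives its elements independent colors, equal to
$j\ge1$ with probability $s_j$ and to $0$ otherwise. Elements with the same
positive color form a block, and those with color $0$ are singletons.

Fix a measure $\Lambda$ on $[0,1]$ with total mass $|\Lambda|\in(0,\infty)$,
a number $d\ge0$, and a measure $\nu$ on the mass-partitions other than
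$(1,0,\dots)$ such that $c_\nu=\int(1-s_1)\,\nu(\mathrm ds)<\infty$. Consider
the Markov chain on the partitions of $[n]=\{1,\dots,n\}$ with the following
transitions.
\begin{itemize}
\item When there are $k$ blocks, any $j\ge2$ given blocks merge at rate
$\int x^{j-2}(1-x)^{k-j}\Lambda(\mathrm dx)$.
\item Each integer is eroded, that is, made a singleton, at rate $d$.
\item Each block is split by an $s$-paintbox at rate $\nu(\mathrm ds)$.
\end{itemize}
The first rule can be restated as follows. Each pair of blocks merges at rate
$\Lambda(\{0\})$. In addition, at rate $x^{-2}\Lambda(\mathrm dx)$ for $x>0$,
the blocks are marked independently with probability $x$ and the marked
blocks merge. We call the latter event an \emph{$x$-merger}.

These chains are the restrictions of a process on the partitions of $\N$,
which is an exchangeable fragmentation-coalescence process in the sense of
\citet{Ber}. Our standing assumption is that the $\Lambda$-coalescent has no
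dust:
\begin{equation}\label{eq:ND}
  \int_{[0,1]}x^{-1}\Lambda(\mathrm dx)=\infty .
\end{equation}
This holds in particular if $\Lambda(\{0\})>0$.

\begin{proposition}[{\citealp[Theorems 8 and 10]{Ber}}]\label{prop:Ber}
The process has a unique stationary distribution, and a partition $\Pi$ with
this distribution is exchangeable. Under \eqref{eq:ND}, the asymptotic
frequencies $\beta_1\ge\beta_2\ge\dots$ of its blocks satisfy
$\sum_i\beta_i=1$ a.s.
\end{proposition}

By Kingman's theorem, $\Pi$ is a $\beta$-paintbox conditionally on
$\beta=(\beta_i)_{i\ge1}$. Let $\Pi^n$ be its restriction to $[n]$. We write
$M^n$ for the number of blocks of $\Pi^n$, $M^n_k$ for the number of blocks
of size $k$, and $\mu^n_k=M^n_k/M^n$. The Sibuya distribution
$(\sigma_k(a))_{k\ge1}$ with parameter $a\in(0,1]$ is defined by
\[
  \sum_{k\ge1}\sigma_k(a)z^k=1-(1-z)^a .
\]
For $a=1/2$ it is the law of the total progeny of a critical binary branching
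process. The result that we improve is the following.

\begin{theorem}[\citealp{FLS}]\label{thm:FLS}
If $\Lambda=\delta_0$, $\nu=0$ and $d>0$, then $M^n/\sqrt n\to\sqrt{2d}$ and
$\mu^n_k\to\sigma_k(1/2)$ in probability.
\end{theorem}

We know of only one other family of these processes for which such
asymptotics are available. \citet{Ber08} showed that the two-parameter
Poisson-Dirichlet laws are reversible when $d=0$,
$\Lambda(\mathrm dx)=(1-x)^a\dd x$, and $\nu$ is a suitable Poisson-Dirichlet
measure. Other work, such as \citet{KPRS} and \citet{Fou}, concerns the
finiteness of the number of blocks. The law $\sigma(1/2)$ also appears in the
finite mean-field model of \citet{KPR}.

\subsection{Main results}

Our results are expressed through the function
\[
  \psi(q)=\int_{[0,1]}\big(e^{-qx}-1+qx\big)\,x^{-2}\Lambda(\mathrm dx),
\]
where the integrand is $q^2/2$ at $x=0$. Its relevance to
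$\Lambda$-coalescents was discovered by \citet{BLG}. It is the Laplace
exponent of a centered L\'evy process with no positive jumps. Its inverse
$\Psi=\psi^{-1}$ is therefore the Laplace exponent of a subordinator
\citep[Theorem VII.1]{Ber96}, that is, a Bernstein function with $\Psi(0)=0$.
For each $q>0$ we can thus define a probability distribution
$(p_k(q))_{k\ge1}$ by
\[
  \sum_{k\ge1}p_k(q)z^k=1-\frac{\Psi(q(1-z))}{\Psi(q)} .
\]

\paragraph{A strong law of large numbers.}
The first result requires no regularity of $\Lambda$ and no condition
on~$\nu$.

\begin{theorem}\label{thm:LLN}
Assume \eqref{eq:ND} and $d>0$, and let $\nu$ be arbitrary. The following
statements hold almost surely.
\begin{enumerate}
\item $M^n\sim\Psi(dn)$ as $n\to\infty$.
\item For every $k\ge1$, $\mu^n_k-p_k(dn)\to0$.
\item The sequence $(\mu^n_1)_{n\ge1}$ converges if and only if $\psi$ is
regularly varying at infinity. In that case the index $\alpha$ of $\psi$ lies
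in $[1,2]$, and $\mu^n_k\to\sigma_k(1/\alpha)$ for every $k$. If moreover
$\alpha>1$, then
\[
  \beta_i\sim\frac{d}{\psi\big(\Gamma(1-1/\alpha)\,i\big)}
  \qquad\text{as }i\to\infty .
\]
\end{enumerate}
\end{theorem}

For $\Lambda=\delta_0$ we have $\psi(q)=q^2/2$. Thus the limits in
Theorem~\ref{thm:FLS} hold almost surely, they are unaffected by
dislocations, and $\beta_i\sim2d/(\pi i^2)$. If $\Lambda$ is the
Beta$(2-\alpha,\alpha)$ distribution with $1<\alpha<2$, then
\[
  M^n\sim\big((\alpha-1)\Gamma(\alpha+1)\,dn\big)^{1/\alpha},
\]
and the proportion of singletons tends to $1/\alpha$. For the
Bolthausen-Sznitman coalescent, $M^n\sim dn/\log n$. Assumption \eqref{eq:ND}
is optimal: if it fails and $\nu=0$, then $M^n$ has no deterministic
equivalent, see Remark~\ref{rem:dust}.

The intuition is that erosion creates blocks at a rate close to $dn$, while
mergers remove them at a rate close to $\psi(M^n)$. These rates balance at
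$\Psi(dn)$, and the balance is restored on the time scale $\Psi(dn)/(dn)$.
Under \eqref{eq:ND} this scale tends to $0$, so that only the very recent past
matters. Over a short time $t$, erosion detaches a mass of order $t$, whereas
dislocations act by jumps and detach a mass $o(t)$.

\begin{remark}
The distribution $p(q)$ also comes from a branching process. Let $m=\Psi(q)$,
and consider the critical Galton-Watson tree with offspring generating
function $f(s)=s+\psi(m(1-s))/(m\psi'(m))$, which appears in \citet{DLG}. The
generating function $G$ of its number of leaves solves $G=f(G)-(1-z)f(0)$,
that is, $\psi(m(1-G))=q(1-z)$. Hence this number has law $p(q)$.
\end{remark}

\paragraph{Fluctuations.}
For the second order we assume that $\nu=0$, and that one of the following
holds.
\begin{itemize}
\item[(G)] $\Lambda(\{0\})>0$. In this case we set $\alpha=2$.
\item[(S)] $\psi$ is regularly varying at infinity with index
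$\alpha\in(1,2)$.
\end{itemize}
Both imply \eqref{eq:ND}. Set $m_n=\Psi(dn)$ and $b_n=m_n/\Psi(dn/m_n)$.

\begin{theorem}\label{thm:CLT}
Let $d>0$ and $\nu=0$, and assume {\upshape(G)} or {\upshape(S)}. Then, for
the product topology,
\[
  \frac1{b_n}\Big(M^n-m_n,\;M^n_1-m_np_1(dn),\;M^n_2-m_np_2(dn),\dots\Big)
  \Longrightarrow(\xi_0,\xi_1,\xi_2,\dots).
\]
The series $Y(z)=\xi_0-\sum_{k\ge1}\xi_kz^k$ converges for $|z|<1/2$, and the
law of the limit is determined by the following description of
$(Y(z))_{0\le z<1/2}$.
\begin{enumerate}
\item Under {\upshape(G)}, $b_n\sim\sqrt{m_n}$ and $Y$ is a centered Gaussian
process with
\[
  \E[Y(z)Y(w)]=
  \frac{\big(\sqrt{1-z}+\sqrt{1-w}-\sqrt{1-zw}\,\big)^2+(1-z)(1-w)}
       {2\big(\sqrt{1-z}+\sqrt{1-w}\,\big)} .
\]
\item Under {\upshape(S)}, $Y$ is distributed as
\[
  z\mapsto(1-z)^{1/\alpha}\int_0^\infty
  \exp\big(-\alpha(1-z)^{1-1/\alpha}\,t\big)\dd L_t,
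\]
where $L$ is the stable L\'evy process with no positive jumps such that
$\E[e^{qL_t}]=e^{tq^\alpha}$ for $q\ge0$.
\end{enumerate}
\end{theorem}

In both cases $\E[e^{q\xi_0}]=\exp(q^\alpha/\alpha^2)$ for $q\ge0$. For
Beta-coalescents, $b_n$ is of order $n^{1/\alpha^2}$. In case (G), expanding
the covariance at $0$ gives $\E[\xi_0^2]=1/2$, $\E[\xi_0\xi_1]=3/8$ and
$\E[\xi_1^2]=7/16$. In the setting of Theorem~\ref{thm:FLS} we get, for
instance,
\[
  \frac{M^n-\sqrt{2dn}}{(2dn)^{1/4}}\Longrightarrow
  \mathcal N\big(0,\tfrac12\big),\qquad
  (2dn)^{1/4}\big(\mu^n_1-\tfrac12\big)\Longrightarrow
  \mathcal N\big(0,\tfrac3{16}\big).
\]

\paragraph{Binary fragmentation without erosion.}
Suppose now that $d=0$ and that $\nu$ is carried by the sequences
$(1-y,y,0,\dots)$ with $0<y\le1/2$. We view $\nu$ as a measure in the variable
$y$, and assume that for some $c>0$ and $\gamma\in(0,1)$,
\begin{equation}\label{eq:binary}
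  \nu(y>x)\sim\frac{c\,x^{-\gamma}}{\Gamma(1-\gamma)}\quad\text{as }x\to0,
  \qquad\text{and}\qquad\int_1^\infty\frac{\mathrm dq}{\psi(q)}<\infty .
\end{equation}
The second condition implies \eqref{eq:ND}. When $\Lambda(\{1\})=0$, it means
that the $\Lambda$-coalescent comes down from infinity \citep{BLG}.

\begin{theorem}\label{thm:binary}
Let $d=0$, let $\nu$ be binary, and assume \eqref{eq:binary}.
\begin{enumerate}
\item The variable $S=\sum_i\beta_i^\gamma$ is integrable and has unbounded
support.
\item Almost surely, $M^n\sim\Psi(cSn^\gamma)$.
\item If $\psi$ is regularly varying at infinity with index $\alpha$, then
almost surely
\[
  \mu^n_k\to\sigma_k(\gamma/\alpha)\quad\text{for all }k,\qquad
  \beta_i\sim\Big(\frac{cS}{\psi(\Gamma(1-\gamma/\alpha)\,i)}\Big)^{1/\gamma}.
\]
\end{enumerate}
\end{theorem}

Thus the large blocks still act as a source of small ones, as \citet{FLS}
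expected. However, the strength of the source is now random, and the size
distribution is not the one produced by erosion. For Kingman's coalescent,
$M^n\sim\sqrt{2cS}\,n^{\gamma/2}$, and the proportion of singletons tends to
$\gamma/2$ instead of $1/2$.

\paragraph{Related methods.}
\citet{BBL} compared the number of blocks of a $\Lambda$-coalescent with the
solution of $\dot v=-\psi(v)$ by martingale estimates, and
Lemmas~\ref{lem:path} and~\ref{lem:mart} are a stationary counterpart of that
idea. The corresponding small-time fluctuations, stable or Gaussian, were
found by \citet{LTa,LTb}. The passage from the number of blocks to their sizes
is classical \citep{Kar,GHP}, and was used for allelic partitions by
\citet{BBL14}. In the proof of Theorem~\ref{thm:CLT} we apply the generator to
the generating function of the block sizes, as in \citet{KPR}, and identify
the limit by a differential equation for its characteristic function, as in
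\citet{Tik}.

\paragraph{Outline.}
Section~\ref{S:balance} contains the estimates common to the two strong laws.
Theorems~\ref{thm:LLN}, \ref{thm:CLT} and~\ref{thm:binary} are proved in
Sections~\ref{S:LLN}, \ref{S:CLT} and~\ref{S:binary} respectively. The facts
we need about paintboxes are proved in Appendix~\ref{A:paintbox}.

\paragraph{Possible extensions.}
We do not treat simultaneous multiple mergers, nor fluctuations when
$\nu\ne0$ or outside cases (G) and (S). The case $d=0$ with a coalescent that
stays infinite is also left open. Finally, \citet{FLS} represent the whole
sequence $\beta$ by diffusions when $\Lambda=\delta_0$ and $\nu=0$. We obtain
the decay of $\beta$ in much greater generality, but not such a
representation.

\section{Balance between fragmentation and coalescence}\label{S:balance}

Throughout, $C$ is a finite constant that does not depend on $n$ and may
change from line to line.

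\subsection{Preliminaries on $\psi$}

The function $\psi$ is convex and increasing, and $\Psi$ is concave. The ratio
$\psi(q)/q$ increases to $\int x^{-1}\Lambda(\mathrm dx)$, and $\psi(q)/q^2$
is non-increasing and at most $|\Lambda|/2$. Hence, for $q,r>0$,
\begin{equation}\label{eq:psi}
  \psi(rq)\le(r\vee r^2)\psi(q),\qquad \Psi(rq)\le(1\vee r)\Psi(q),\qquad
  \psi(q)\le q\psi'(q)\le2\psi(q).
\end{equation}
Since $u\wedge u^2\le3(e^{-u}-1+u)$ for $u\ge0$, we also have
\begin{equation}\label{eq:min}
  \int\big(qx\wedge q^2x^2\big)\,x^{-2}\Lambda(\mathrm dx)\le3\psi(q).
\end{equation}

When there are $k$ blocks, an $x$-merger reduces their number by $(J-1)^+$,
where $J$ is binomial with parameters $(k,x)$. The mean rate at which blocks
are lost is therefore
\[
  g(k)=\int\big((1-x)^k-1+kx\big)\,x^{-2}\Lambda(\mathrm dx),
\]
where the integrand is $\binom k2$ at $x=0$. Let $v(k)$ be the same rate with
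each loss replaced by its square. From $0\le e^{-kx}-(1-x)^k\le kx^2/2$ and
$((J-1)^+)^2=J(J-1)-(J-1)^+$ we get
\begin{equation}\label{eq:g}
  0\le\psi(k)-g(k)\le|\Lambda|k/2,\qquad
  v(k)=|\Lambda|k(k-1)-g(k)\le|\Lambda|k^2 .
\end{equation}

\subsection{A pathwise inequality}

Let $(\Pi_t)_{t\in\R}$ be a stationary version of the process with
$\Pi_0=\Pi$, and let $M^n(t)$ be the number of blocks of the restriction of
$\Pi_t$ to $[n]$. For $t\ge0$, let $U^n(t)$ and $D^n(t)$ be the total sizes of
the upward and downward jumps of $M^n(\cdot)$ during $(-t,0]$. Set
\[
  R^n(t)=\sup_{u\le t}\Big|D^n(u)-\int_0^u\psi(M^n(-s))\dd s\Big|,\qquad
  \cR^n(\tau)=\int_0^\infty e^{-r}R^n(r\tau)\dd r .
\]
The next lemma is deterministic. In particular, $x$ may depend on the whole
trajectory, which will be needed in Section~\ref{S:binary}.

\begin{lemma}\label{lem:path}
For all $x>0$ and $\tau\ge x/\psi(x)$,
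\[
  |M^n-x|\le\int_0^\infty e^{-r}\sup_{t\le r\tau}\big|U^n(t)-t\psi(x)\big|\dd r
  +\cR^n(\tau).
\]
\end{lemma}

\begin{proof}
Let $y(t)=M^n(-t)-x$. Let $a(t)$ be the slope of $\psi$ between $x$ and
$M^n(-t)$, equal to $\psi'(x)$ if they coincide. Both functions are bounded,
and by convexity $a(t)\ge\psi(x)/x\ge1/\tau$. As $y(0)-y(t)=U^n(t)-D^n(t)$,
the function $f(t)=y(0)-y(t)+\int_0^ta(s)y(s)\dd s$ satisfies
\[
  f(t)=\big(U^n(t)-t\psi(x)\big)-\Big(D^n(t)-\int_0^t\psi(M^n(-s))\dd s\Big).
\]
Let $w(t)=\exp(-\int_0^ta(s)\dd s)$, so that $aw$ is a probability density on
$(0,\infty)$ with tail $w$. By Fubini's theorem,
\[
  \int_0^\infty faw=y(0)-\int_0^\infty yaw+\int_0^\infty ayw=y(0).
\]
Since $w(t)\le e^{-t/\tau}$, the law with density $aw$ is stochastically
smaller than the exponential law with mean $\tau$. Thus
$|y(0)|\le\int_0^\infty e^{-r}\sup_{t\le r\tau}|f(t)|\dd r$, which gives the
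result.
\end{proof}

\begin{lemma}\label{lem:mart}
For deterministic $\tau\le1$,
\[
  \E[\cR^n(\tau)]\le C\sqrt\tau\,\big(\E[M^n]+\E[U^n(\tau)]\big),\qquad
  \|\cR^n(\tau)\|_2\le C\sqrt\tau\,\|M^n\|_2 .
\]
\end{lemma}

\begin{proof}
Fix $t>0$. For $u\in[-t,0]$, let $Z_u$ be the total size of the downward jumps
during $(-t,u]$, minus $\int_{-t}^ug(M^n(s))\dd s$. Then $Z$ is a martingale,
and \eqref{eq:g} gives
\[
  R^n(t)\le2\sup|Z|+C\int_{-t}^0M^n(s)\dd s,\qquad
  \langle Z\rangle_0\le|\Lambda|\int_{-t}^0M^n(s)^2\dd s .
\]
By Doob's inequality, $\|R^n(t)\|_2\le C(t+\sqrt t)\|M^n\|_2$. On $[-t,0]$ we
have $M^n(s)\le M^n(-t)+U^n(t)$. Lenglart's inequality
$\E[\sup|Z|]\le3\E[\langle Z\rangle_0^{1/2}]$
\citep[Proposition IV.4.7]{RY} therefore yields
\[
  \E[R^n(t)]\le C(t+\sqrt t)\big(\E[M^n]+\E[U^n(t)]\big).
\]
Take $t=r\tau$, note that $\E[U^n(r\tau)]=r\E[U^n(\tau)]$ by stationarity, and
integrate against $e^{-r}\dd r$.
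\end{proof}

The first term in Lemma~\ref{lem:path} will be controlled by a stationary form
of Lebesgue's differentiation theorem. For a measure $\eta$ on $\R$ we write
$\eta(t)=\eta((-t,0])$.

\begin{lemma}\label{lem:Leb}
\begin{enumerate}
\item Let $\eta$ be a stationary random measure on $\R$ with finite intensity.
Almost surely, $\eta(t)/t$ has a finite limit as $t\downarrow0$, and
$\tau^{-1}\int_0^\infty e^{-r}\eta(r\tau)\dd r$ has the same limit as
$\tau\downarrow0$.
\item Let $(X_t)_{t\in\R}$ be a measurable, stationary and integrable process.
Almost surely, $\int_0^\infty e^{-r}|X_{-r\tau}-X_0|\dd r\to0$ as
$\tau\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost surely, almost every time is a point where $\eta$ has a finite
derivative, respectively a Lebesgue point of $X$. By stationarity and Fubini's
theorem, time $0$ has this property a.s. Let $f(t)=\eta(t)$ in case (i), and
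$f(t)=\int_0^t|X_{-s}-X_0|\dd s$ in case (ii). Then $f(t)/t$ converges a.s.,
and the limit is $0$ in case (ii).

As $\E[f(t)]\le Ct$, the series $\sum_kf(k)/k^3$ converges a.s. Since $f$ is
non-decreasing, it follows that $\sup_{t>0}f(t)/(t+t^3)<\infty$. By dominated
convergence, $\tau^{-1}\int_0^\infty e^{-r}f(r\tau)\dd r$ has the same limit
as $f(t)/t$. In case (ii) this quantity equals the integral in the statement.
\end{proof}

\subsection{From the number of blocks to their sizes}

Let $\Phi(q)=\sum_i(1-e^{-q\beta_i})$. The following proposition holds for any
exchangeable partition with $\sum_i\beta_i=1$. It is a variant of results of
\citet{Kar} and \citet{GHP}, and is proved in Appendix~\ref{A:paintbox}.

\begin{proposition}\label{prop:paintbox}
\begin{enumerate}
\item Almost surely, $M^n\sim\Phi(n)$.
\item Suppose that $M^n\sim G(n)$ a.s., where $G$ is a possibly random
Bernstein function with $G(0)=0$. Then a.s., for every $k$, the difference
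between $\mu^n_k$ and the coefficient of $z^k$ in $1-G(n(1-z))/G(n)$ tends
to~$0$.
\item If in addition $G$ is regularly varying at infinity with index
$a\in(0,1]$, then $\mu^n_k\to\sigma_k(a)$ a.s. If $a<1$, then also
$\beta_i\sim1/G^{-1}(\Gamma(1-a)i)$ a.s.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thm:LLN}}\label{S:LLN}

In this section and the next one we set
\[
  m_n=\Psi(dn),\qquad \tau_n=\frac{m_n}{\psi(m_n)}=\frac{m_n}{dn}.
\]
By \eqref{eq:ND}, $\tau_n$ decreases to $0$, and we only consider $n$ such
that $\tau_n\le1\le m_n$. Since $\psi(q)\le|\Lambda|q^2/2$, we have
\begin{equation}\label{eq:mtau}
  \sqrt{m_n}\le C\,m_n\sqrt{\tau_n}.
\end{equation}

\subsection{The contribution of dislocations}

We realize the stationary process by a Poissonian construction, as in
\citet{Ber}. Each integer has an erosion clock of rate $d$. Dislocations are
driven by a Poisson point process with atoms $(t,\ell,s)$, whose intensity is
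the product of Lebesgue measure, counting measure on $\N$, and $\nu$. Each
atom carries an $s$-paintbox coloring of $\N$. At such an atom, the $\ell$-th
block of $\Pi_{t-}$, in the order of least elements, is split according to the
colors. We say that $i$ is \emph{displaced} if it belongs to this block and
its color is not $1$. A dislocation increases $M^n(\cdot)$ by at most the
number of displaced integers in $[n]$.

Let $N_i$ be the point process of the times at which $i$ is displaced. Its
rate is $c_\nu$ whatever the state, so it is a Poisson process. The joint
transition rates of the partition of $[n]$ and of $(N_1,\dots,N_n)$ are
invariant under permutations of $[n]$, and $\Pi_t$ is exchangeable. Hence the
sequence $(N_i)_{i\ge1}$ is exchangeable. By de Finetti's theorem it is
i.i.d.\ conditionally on some $\sigma$-field. Let $\eta$ be the conditional
mean measure of $N_1$. For each bounded interval $I$ we have
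$\eta(I)=\lim_n\frac1n\sum_{i\le n}N_i(I)$ a.s., so $\eta$ is a stationary
random measure with intensity $c_\nu$. By conditional independence,
\begin{equation}\label{eq:deFinetti}
  \E\Big[\Big(\sum_{i\le n}N_i(t)-n\eta(t)\Big)^2\Big]
  \le n\operatorname{Var}(N_1(t))=c_\nu nt .
\end{equation}

\begin{lemma}\label{lem:eta}
Almost surely, $\eta(t)/t\to0$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
The limit $\eta'$ exists by Lemma~\ref{lem:Leb}. Fix $K\ge1$, and call an atom
large if $\ell\le K$ and $s_1\le1-1/K$. Large atoms occur at a finite rate.
Therefore, a.s., the event $\Omega_t$ that none occurs in $(-t,0]$ holds for
all small $t$.

If the block of $i$ has rank larger than $K$, then $i>K$ and this block does
not meet $[K]$. Since $\sum_j\beta_j=1$, the mean rate at which $i$ is
displaced by atoms that are not large is at most
\[
  \varepsilon_K=\int_{\{s_1>1-1/K\}}(1-s_1)\,\nu(\mathrm ds)
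  +c_\nu\E\Big[\sum_j\beta_j(1-\beta_j)^K\Big].
\]
Thus $\E[N_i(t)\mathbf 1_{\Omega_t}]\le\varepsilon_Kt$ for every $i$. Two
applications of Fatou's lemma give first
$\E[\eta(t)\mathbf 1_{\Omega_t}]\le\varepsilon_Kt$ and then
$\E[\eta']\le\varepsilon_K$. Finally, $\varepsilon_K\to0$ by dominated
convergence.
\end{proof}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
(i) We have $\E[U^n(t)]\le(d+c_\nu)nt$, and $\E[g(M^n)]=\E[U^n(1)]$ by
stationarity. Jensen's inequality and \eqref{eq:g} give
$\psi(\E[M^n])\le Cn$. By \eqref{eq:psi} and Lemma~\ref{lem:mart},
\[
  \E[M^n]\le Cm_n,\qquad \E[\cR^n(\tau_n)]\le Cm_n\sqrt{\tau_n}.
\]
Let $P^n(t)$ be the number of rings of the erosion clocks of $[n]$ during
$(-t,0]$. Let $V^n(t)$ count those that concern an integer which is already a
singleton of the partition of $[n]$. Then
\[
  \sup_{u\le t}|U^n(u)-dnu|\le n\eta(t)+\sup_{u\le t}|P^n(u)-dnu|+V^n(t)
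  +\Big|\sum_{i\le n}N_i(t)-n\eta(t)\Big| .
\]
The last three terms have total expectation at most $C(\sqrt{nt}+tm_n)$, by
Doob's inequality, the bound $\E[V^n(t)]\le dt\,\E[M^n]$, and
\eqref{eq:deFinetti}. Lemma~\ref{lem:path} with $x=m_n$ and $\tau=\tau_n$,
together with \eqref{eq:mtau}, now gives
\[
  \Big|\frac{M^n}{m_n}-1\Big|\le
  \frac1{d\tau_n}\int_0^\infty e^{-r}\eta(r\tau_n)\dd r+\cE_n,
  \qquad \cE_n\ge0,\quad\E[\cE_n]\le C\sqrt{\tau_n}.
\]
The first term tends to $0$ a.s.\ by Lemmas~\ref{lem:Leb} and~\ref{lem:eta}.

As $\tau_n$ may decay arbitrarily slowly, we choose a subsequence in terms of
$\tau_n$ itself. Let $n_j=\min\{n:\tau_n\le j^{-4}\}$. Since
$n/(n+1)\le\tau_{n+1}/\tau_n\le1$, we have $\tau_{n_j}\sim j^{-4}$. Thus
$\sum_j\E[\cE_{n_j}]<\infty$, and $M^{n_j}\sim m_{n_j}$ a.s. By
Proposition~\ref{prop:paintbox}(i),
\[
  \Phi(n_j)/n_j\sim d\tau_{n_j}\sim dj^{-4}\qquad\text{a.s.}
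\]
Both $\Phi(n)/n$ and $\tau_n$ are non-increasing in $n$, and
$(j+1)^{-4}\sim j^{-4}$. Hence $\Phi(n)/n\sim d\tau_n$ along all integers, and
$M^n\sim\Phi(n)\sim m_n$ a.s.

(ii) Apply Proposition~\ref{prop:paintbox}(ii) with $G(q)=\Psi(dq)$.

(iii) If $\psi$ is regularly varying with index $\alpha$, then
$\alpha\in[1,2]$ by \eqref{eq:psi}, and $G$ is regularly varying with index
$1/\alpha$. The limits follow from Proposition~\ref{prop:paintbox}(iii), since
$G^{-1}=\psi/d$. Conversely, suppose that $\mu^n_1$ converges with positive
probability. By (ii), $p_1(q)=q\Psi'(q)/\Psi(q)$ converges along $q=dn$. As
$\Psi$ and $\Psi'$ are monotone, it converges as $q\to\infty$, and the limit
lies in $[1/2,1]$ by \eqref{eq:psi}. Integrating $\Psi'/\Psi$ shows that
$\Psi$ is regularly varying with this positive index. Hence $\psi$ is
regularly varying.
\end{proof}

\begin{remark}\label{rem:dust}
Suppose that $\nu=0$, $d>0$ and $a=\int x^{-1}\Lambda(\mathrm dx)<\infty$. By
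the paintbox representation, $M^n/n$ and $M^n_1/n$ both converge to
$\beta_0=1-\sum_i\beta_i$. Blocks are created at rate $d(n-M^n_1)$, and
$g(k)\sim ak$. Applying stationarity to $M^n/n$ and $(M^n/n)^2$, and using
\eqref{eq:g}, we find in the limit
\[
  \E[\beta_0]=\frac d{d+a},\qquad
  \E[\beta_0^2]=\frac{2d\,\E[\beta_0]}{2d+2a-|\Lambda|}>\E[\beta_0]^2 .
\]
Thus $\beta_0$ is not constant, and $M^n$ has no deterministic equivalent.
\end{remark}

\section{Fluctuations of the block sizes}\label{S:CLT}

In this section we prove Theorem~\ref{thm:CLT}. We mostly drop the index $n$,
writing $M,m,\tau,b$, and we set $\lambda=\Psi(1/\tau)=m/b$. Then
\begin{equation}\label{eq:scales}
  \lambda\to\infty,\qquad\tau\psi(\lambda)=1,\qquad\tau\lambda\to0,\qquad
  m/b^2=\lambda^2/m\le1 .
\end{equation}
The last inequality holds because $\psi(\lambda)=\psi(m)/m\le\psi(\sqrt m)$.
Under (G), $\psi(q)\sim\Lambda(\{0\})q^2/2$, so that $m/b^2\to1$. Under (S),
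$\lambda$ is a regularly varying function of $m$ with index
$1-1/\alpha<1/2$, so that $m/b^2\to0$.

For complex $z$ with $|z|\le1/2$, set $a_B(z)=1-z^{|B|}$ and
\[
  H(z)=\sum_{B\in\Pi^n}a_B(z),\qquad h(z)=\Psi(dn(1-z)),\qquad
  Y_n(z)=\frac{H(z)-h(z)}b .
\]
If $(\xi^n_k)_{k\ge0}$ is the rescaled vector in Theorem~\ref{thm:CLT}, then
$Y_n(z)=\xi^n_0-\sum_{k\ge1}\xi^n_kz^k$.

Here $\psi$ and $\Psi$ are extended to $\re q\ge0$ by their integral
representations. These show that $\re\psi'(q)\ge\psi'(\re q)$ and
$\re\Psi(q)\ge\Psi(\re q)$. In particular $\re h(z)\ge m/2$, and
$\psi(h(z))=dn(1-z)$ by analytic continuation. Note also that $\re H(z)\ge0$.

\subsection{Drift and tightness}

Let $\cL$ be the generator of the chain on the partitions of $[n]$,
multiplied by $\tau$. By stationarity, $\E[\cL f(\Pi^n)]=0$ for every $f$. We
write $\Delta f$ for the increment of $f$ in a transition. We write
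$\cJ[\,\cdot\,]$ for the sum over all transitions from $\Pi^n$, each weighted
by $\tau$ times its rate.

When the blocks in a set $\mathcal A$ merge, and when an element of a block
$B$ is eroded, we have respectively
\begin{equation}\label{eq:jumps}
  \Delta H=1-\prod_{B\in\mathcal A}(1-a_B)-\sum_{B\in\mathcal A}a_B,\qquad
  \Delta H=(1-z)\big(1-z^{|B|-1}\big).
\end{equation}
The first expression vanishes if $|\mathcal A|\le1$, equals $-a_Ba_{B'}$ if
$\mathcal A=\{B,B'\}$, and has modulus at most $3|\mathcal A|$. The second has
modulus at most $3$. In an $x$-merger, $|\Delta H|$ thus has mean at most
$3Mx$ and second moment at most $18M^2x^2$. Erosion contributes at most
$9\tau dn/b^2=9m/b^2$ to $\cJ[|\Delta Y_n|^2]$. By \eqref{eq:psi},
\eqref{eq:min} and \eqref{eq:scales},
\begin{align}
  \cJ\big[|\Delta Y_n|^2\big]&\le C\big(1+\tau M^2/b^2\big),\label{eq:J1}\\
  \cJ\big[|\Delta Y_n|\wedge|\Delta Y_n|^2\big]
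  &\le C\big(1+\tau\psi(M/b)\big)\le C\big(1+M^2/m^2\big).\label{eq:J2}
\end{align}

\begin{lemma}\label{lem:drift}
Uniformly in $|z|\le1/2$,
\[
  \Big|\cL Y_n+\frac\tau b\big(\psi(H)-\psi(h)\big)\Big|\le C\,\frac{\tau M}b .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:jumps}, the mean of $\Delta H$ in an $x$-merger is
$1-\prod_B(1-xa_B)-xH$. All the numbers $1-xa_B$ and $e^{-xa_B}$ have modulus
at most $1$, so
\[
  \Big|\prod_B(1-xa_B)-e^{-xH}\Big|\le\sum_B\big|e^{-xa_B}-1+xa_B\big|
  \le2x^2M .
\]
The atom of $\Lambda$ at $0$ gives $H$ the drift
$-\Lambda(\{0\})(H^2-\sum_Ba_B^2)/2$. The total drift of $H$ due to mergers is
therefore $-\psi(H)+O(M)$. The drift due to erosion is
\[
  d(1-z)\Big(n-\sum_B|B|z^{|B|-1}\Big)=\psi(h)+O(M). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tight}
Uniformly in $|z|\le1/2$, we have $\E[|Y_n(z)|^2]=o(\lambda)$ and
$\E[|Y_n(z)|]\le C$. Moreover, for $z\in[0,1/2]$ and
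$\kappa(z)=\alpha(1-z)^{1-1/\alpha}$,
\[
  \frac{H(z)}m\to(1-z)^{1/\alpha}\ \text{ in }L^2,\qquad
  \cL Y_n(z)+\kappa(z)Y_n(z)\to0\ \text{ in }L^1 .
\]
\end{lemma}

\begin{proof}
We have $\psi(H)-\psi(h)=(H-h)\int_0^1\psi'(sh+(1-s)H)\dd s$. The real part of
this integral is at least
\[
  \int_0^1\psi'(sm/2)\dd s=\frac{\psi(m/2)}{m/2}\ge\frac1{2\tau}.
\]
Lemma~\ref{lem:drift} then gives
\begin{equation}\label{eq:restoring}
  \re\big(\overline{Y_n}\,\cL Y_n\big)\le-\tfrac12|Y_n|^2+C|Y_n|\,\tau M/b .
\end{equation}
The variable $\cL|Y_n|^2=2\re(\overline{Y_n}\cL Y_n)+\cJ[|\Delta Y_n|^2]$ is
centered. By \eqref{eq:J1}, \eqref{eq:restoring} and Young's inequality,
\[
  \E[|Y_n|^2]\le C\big(1+\tau\E[M^2]/b^2\big).
\]
At $z=0$ this reads $\E[(M-m)^2]\le C(b^2+\tau\E[M^2])$, so $\E[M^2]\le Cm^2$
for large $n$. Thus, for all $z$,
$\E[|Y_n|^2]\le C(1+\tau\lambda^2)=o(\lambda)$. Since $(H-h)/m=Y_n/\lambda$,
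and $h(z)/m\to(1-z)^{1/\alpha}$ by regular variation, the convergence in $L^2$
follows.

Next let $f(y)=\sqrt{1+|y|^2}$. Its first and second derivatives are bounded,
so
\[
  \cL f(Y_n)\le\frac{\re(\overline{Y_n}\,\cL Y_n)}{f(Y_n)}
  +C\cJ\big[|\Delta Y_n|\wedge|\Delta Y_n|^2\big].
\]
Taking expectations and using \eqref{eq:J2} and \eqref{eq:restoring}, we get
$\E[|Y_n|^2/f(Y_n)]\le C$. As $|y|\le1+|y|^2/f(y)$, this proves
$\E[|Y_n|]\le C$.

Finally let $z\in[0,1/2]$, so that $H\ge0$ and $m/2\le h\le m$. Since $\psi''$
is non-increasing, Taylor's formula and \eqref{eq:psi} give
\begin{align*}
  \big|\psi(H)-\psi(h)-\psi'(h)(H-h)\big|
  &\le(H-h)^2\int_0^1s\psi''(sh)\dd s\\
  &=(H-h)^2\,\frac{h\psi'(h)-\psi(h)}{h^2}\le\frac{4(H-h)^2}{\tau m}.
\end{align*}
By Lemma~\ref{lem:drift},
$|\cL Y_n+\tau\psi'(h)Y_n|\le4Y_n^2/\lambda+C\tau M/b$, which tends to $0$ in
$L^1$. The monotone density theorem gives $h\psi'(h)/\psi(h)\to\alpha$, and
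$\tau\psi(h)/h=(1-z)m/h$. Hence $\tau\psi'(h)\to\kappa(z)$. As $\E[|Y_n|]$ is
bounded, the last claim follows.
\end{proof}

\subsection{Convergence}

Fix $z_1,\dots,z_p\in[0,1/2)$. For $\theta\in\R^p$ write
$\theta\cdot Y_n=\sum_l\theta_lY_n(z_l)$, and set
\[
  \chi(y)=e^{\ii y}-1-\ii y,\qquad
  Q_n(\theta)=\cJ\big[\chi(\theta\cdot\Delta Y_n)\big].
\]
The function $\chi$ is $2$-Lipschitz on $\R$, and
$|\chi(y)|\le2(|y|\wedge y^2)$. Let $\Sigma(z,w)$ be the numerator of the
covariance in Theorem~\ref{thm:CLT}(i).

\begin{lemma}\label{lem:Q}
For every $\theta$, $Q_n(\theta)\to Q(\theta)$ in $L^1$, where
\[
  Q(\theta)=
  \begin{cases}
    -\frac12\sum_{l,l'}\theta_l\theta_{l'}\Sigma(z_l,z_{l'})
      &\text{under {\upshape(G)}},\\[2pt]
    \big(\ii\sum_l\theta_l(1-z_l)^{1/\alpha}\big)^\alpha
      &\text{under {\upshape(S)}},
  \end{cases}
\]
with the principal branch of the power. Moreover, $\E[|Q_n(\theta)|]$ is
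bounded uniformly in $n$ and in $\theta$ in a bounded set.
\end{lemma}

\begin{proof}
Constants in this proof may depend on a bound on $|\theta|$. By
\eqref{eq:J2}, $|Q_n(\theta)|\le C(1+M^2/m^2)$. This is uniformly integrable
because $M/m\to1$ in $L^2$. It is thus enough to prove convergence in
probability, and we may work on the event $\{m/2\le M\le2m\}$.

\emph{Case} (G). Let $\psi_0(q)=\psi(q)-\Lambda(\{0\})q^2/2$, which is
$o(\psi(q))$ at infinity. By \eqref{eq:min} applied to the restriction of
$\Lambda$ to $(0,1]$, the $x$-mergers contribute at most
$C\tau\psi_0(2\lambda)\to0$. The remaining transitions have total weight
$O(m)$, and jumps $O(1/b)$. We may therefore replace $\chi(y)$ by $-y^2/2$,
with an error $O(m/b^3)\to0$.

We now compute $\cJ[\Delta Y_n(z)\Delta Y_n(w)]$ for these transitions. Note
that $a_B(z)a_B(w)=a_B(z)+a_B(w)-a_B(zw)$. By \eqref{eq:jumps}, the mergers
driven by $\Lambda(\{0\})$ contribute
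\[
  \frac{\tau\Lambda(\{0\})}{2b^2}
  \Big(\big(H(z)+H(w)-H(zw)\big)^2+O(M)\Big),
\]
and erosion contributes
\[
  \frac{\tau d}{b^2}(1-z)(1-w)\big(n+O(M)\big).
\]
We have $\tau\Lambda(\{0\})/2\sim1/m$ and $b^2\sim m=\tau dn$. By
Lemma~\ref{lem:tight}, the sum of the two contributions tends to
$\Sigma(z,w)$.

\emph{Case} (S). Here $\Lambda(\{0\})=0$, and erosion contributes
$O(m/b^2)\to0$. Let $A=\sum_l\theta_lH(z_l)/b$, so that $|A|\le C\lambda$. Let
$W_x$ be the value of $\theta\cdot\Delta Y_n$ in an $x$-merger, and let $\E_x$
denote expectation over the marks. We claim that
\begin{equation}\label{eq:replace}
  \tau\int\E_x\big[|\chi(W_x)-\chi(-xA)|\big]\,x^{-2}\Lambda(\mathrm dx)\to0 .
\end{equation}
Fix $\varepsilon\in(0,1)$. Both $\E_x[W_x^2]$ and $(xA)^2$ are at most
$C\lambda^2x^2$. By \eqref{eq:min}, the range $x\le\varepsilon/\lambda$
contributes at most
\[
  C\tau\lambda^2\Lambda([0,\varepsilon/\lambda])\le
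  C\varepsilon^2\,\frac{\psi(\lambda/\varepsilon)}{\psi(\lambda)}
  \longrightarrow C\varepsilon^{2-\alpha}.
\]
For $x>\varepsilon/\lambda$ we have $mx\ge\varepsilon b\ge1$ when $n$ is large.
By \eqref{eq:jumps}, $b(W_x+xA)$ is the sum of a bounded term and of a
centered variable with variance at most $CMx$. Hence
\[
  \E_x\big[|W_x+xA|\big]\le C\,\frac{\sqrt{mx}}b
  \le C\,\frac{\lambda x}{\sqrt{\varepsilon b}}
  \le C\,\frac{\lambda x\wedge\lambda^2x^2}{\varepsilon^{3/2}\sqrt b}.
\]
By \eqref{eq:min}, this range contributes at most
$C\varepsilon^{-3/2}b^{-1/2}\to0$. Letting $\varepsilon\to0$ proves
\eqref{eq:replace}. Consequently $Q_n(\theta)-\tau\psi(\ii A)\to0$.

The functions $q\mapsto\tau\psi(\lambda q)$ converge to $q^\alpha$ for real
$q\ge0$. On the closed right half-plane, their derivatives are bounded by
$3(2+|q|)$, again by \eqref{eq:min}. By Vitali's theorem and equicontinuity,
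they converge to $q^\alpha$ locally uniformly on the closed half-plane. Since
$A/\lambda\to\sum_l\theta_l(1-z_l)^{1/\alpha}$ in probability, we conclude
that $\tau\psi(\ii A)\to Q(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Let $\varphi_n(\theta)=\E[e^{\ii\theta\cdot Y_n}]$ and $\kappa_l=\kappa(z_l)$.
The variable
\[
  \cL e^{\ii\theta\cdot Y_n}
  =e^{\ii\theta\cdot Y_n}\big(\ii\,\theta\cdot\cL Y_n+Q_n(\theta)\big)
\]
is centered. By Lemmas~\ref{lem:tight} and~\ref{lem:Q},
\[
  Q(\theta)\varphi_n(\theta)-\sum_l\kappa_l\theta_l\,\partial_l\varphi_n(\theta)
  \longrightarrow0
\]
for every $\theta$, and the left-hand side is uniformly bounded on bounded
sets. Let $\theta(t)=(\theta_le^{-\kappa_lt})_{l\le p}$. The derivative of
$t\mapsto\varphi_n(\theta(t))\exp(\int_0^tQ(\theta(s))\dd s)$ then tends to
$0$ boundedly on each interval $[0,T]$. Therefore
\[
  \varphi_n(\theta)-\varphi_n(\theta(T))\exp\Big(\int_0^TQ(\theta(t))\dd t\Big)
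  \longrightarrow0 .
\]
By Lemma~\ref{lem:tight}, $|\varphi_n(\theta(T))-1|\le C|\theta(T)|$. Letting
$T\to\infty$ gives
\[
  \varphi_n(\theta)\longrightarrow\exp\Big(\int_0^\infty Q(\theta(t))\dd t\Big).
\]
Under (G), this is the characteristic function of the centered Gaussian vector
with covariances $\Sigma(z_l,z_{l'})/(\kappa_l+\kappa_{l'})$. Under (S), it is
that of the stochastic integrals in the statement, because
$\E[e^{\ii yL_1}]=e^{(\ii y)^\alpha}$.

It remains to pass to the coefficients. Cauchy's formula on $|z|=1/2$ and
Lemma~\ref{lem:tight} give $\E[|\xi^n_k|]\le C2^k$. Hence the sequences
$(\xi^n_k)_{k\ge0}$ are tight, and any limit point $(\xi_k)_{k\ge0}$ satisfies
the same bound. Its series $Y$ therefore converges for $|z|<1/2$. The bound
also controls the tails of the series uniformly in $n$, so the
finite-dimensional distributions of $Y$ on $[0,1/2)$ are the limits found
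above. They determine the law of the coefficients, and the limit point is
unique.
\end{proof}

\section{Binary fragmentation without erosion}\label{S:binary}

We now work under the assumptions of Theorem~\ref{thm:binary}. A block of size
$k$ splits into two nonempty blocks at rate
\[
  \phi(k)=\int\big(1-(1-y)^k-y^k\big)\,\nu(\mathrm dy).
\]
The term $y^k$ contributes at most $c_\nu$, and an integration by parts in
the other term shows that $\phi(k)\sim ck^\gamma$. The number of blocks of
$\Pi^n$ increases by one at rate
\[
  F^n=\sum_{B\in\Pi^n}\phi(|B|).
\]
In this section we set
\[
  m_n=\Psi(cn^\gamma),\qquad\tau_n=\frac{m_n}{\psi(m_n)}=\frac{m_n}{cn^\gamma}.
\]
Inequality \eqref{eq:mtau} remains valid. By \eqref{eq:psi} and
\eqref{eq:binary},
\[
  \int^\infty\frac{\Psi(w)}{w^2}\dd w
  =\int^\infty\frac{q\psi'(q)}{\psi(q)^2}\dd q<\infty .
\]
As $\Psi(w)/w$ is non-increasing, it follows that
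\begin{equation}\label{eq:summable}
  \sum_j\tau_{\lceil\rho^j\rceil}<\infty\qquad\text{for every }\rho>1 .
\end{equation}

\subsection{The rate of creation of blocks}

\begin{lemma}\label{lem:moments}
We have $\|M^n\|_2\le Cm_n$ and $\E[S]<\infty$. Moreover,
$\sup_nn^{-\gamma}F^n$ is integrable, and $n^{-\gamma}F^n\to cS$ a.s.
\end{lemma}

\begin{proof}
Let $u=u(n)=\|M^n\|_2$, which is non-decreasing in $n$, and let
$T^n=\sum_{B\in\Pi^n}|B|^\gamma$. Then $M^n\le T^n$ and $F^n\le CT^n$.
Stationarity, applied to $(M^n)^2$, gives
\[
  2\E[M^ng(M^n)]=\E[(2M^n+1)F^n]+\E[v(M^n)].
\]
By \eqref{eq:g} and the Cauchy-Schwarz inequality,
$\E[M^n\psi(M^n)]\le Cu\|T^n\|_2$. On the other hand,
\[
  \E[M^n\psi(M^n)]\ge\frac{\psi(u/2)}{u/2}\,
  \E\big[(M^n)^2\mathbf 1_{\{M^n\ge u/2\}}\big]\ge\frac38\,u\psi(u).
\]
We obtain
\begin{equation}\label{eq:uT}
  \psi(u(n))\le C\|T^n\|_2 .
\end{equation}

Next we bound $T^n$ by the numbers of blocks in smaller samples. Draw $l$
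integers from $[n]$, uniformly and with replacement. By exchangeability, the
number of blocks that they hit has $L^2$ norm at most $u(l)$. Given $\Pi^n$,
each block of size at least $n/l$ is hit with probability at least $1/2$. By
the conditional Jensen inequality, the number of such blocks has $L^2$ norm at
most $2u(l)$. For $n=2^j$ and $1\le k\le n$,
\[
  k^\gamma\le\sum_{i=0}^j\big(2n/2^i\big)^\gamma\mathbf 1_{\{k\ge n/2^i\}} .
\]
Summing over the blocks yields
\[
  \|T^{2^j}\|_2\le4\cdot2^{j\gamma}I_j,\qquad\text{where}\quad
  I_j=\sum_{i=0}^j2^{-i\gamma}u(2^i)\ge1 .
\]
By \eqref{eq:uT} and \eqref{eq:psi}, $u(2^j)\le CI_jm_{2^j}$. This can be
written $(1-C\tau_{2^j})I_j\le I_{j-1}$, so $(I_j)$ is bounded by
\eqref{eq:summable}. Thus $u(n)\le Cm_n$ when $n$ is a power of $2$, and then
for all $n$ by monotonicity and \eqref{eq:psi}. Also
$S\le\liminf_j2^{-j\gamma}T^{2^j}$, so $\E[S]<\infty$ by Fatou's lemma.

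Finally, realize $\Pi$ as a $\beta$-paintbox. Let $K_i(n)$ be the number of
integers in $[n]$ with color $i$, and let $\beta_i^*=\sup_nK_i(n)/n$. Given
$\beta$, the sequence $K_i(n)/n$ is a reversed martingale with mean $\beta_i$.
Hence $\Prob(\beta_i^*>x\mid\beta)\le\beta_i/x$, which gives
$\E[(\beta_i^*)^\gamma\mid\beta]\le\beta_i^\gamma/(1-\gamma)$. With the
convention $\phi(0)=0$, the $i$-th term of
$n^{-\gamma}F^n=\sum_in^{-\gamma}\phi(K_i(n))$ tends to $c\beta_i^\gamma$ and
is at most $C(\beta^*_i)^\gamma$. Since $\sum_i(\beta_i^*)^\gamma$ is
integrable, both remaining claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:binary}}

\begin{proof}
(i) It remains to show that $S$ is unbounded. Let $X=\sum_i\beta_i^2$. As
$S\ge\beta_1^{\gamma-1}\ge X^{(\gamma-1)/2}$, it suffices to prove that the
essential infimum $x_0$ of $X$ is $0$.

Let $E_k$ be the set of partitions of $[2k]$ that separate $2i-1$ from $2i$
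for all $i\le k$. Then $\Prob(\Pi^{2k}\in E_k\mid\beta)=(1-X)^k$. The chain
leaves $E_k$ only through mergers, and at rate at most $k|\Lambda|$. Splitting
the block of frequency $\beta_1$ in proportions $(1-y,y)$ produces a paintbox
in which $X$ is replaced by $X-2y(1-y)\beta_1^2$. At stationarity the flows
into and out of $E_k$ are equal, so
\[
  \E\int\Big(\big(1-X+2y(1-y)\beta_1^2\big)^k-(1-X)^k\Big)\nu(\mathrm dy)
  \le k|\Lambda|(1-x_0)^k .
\]
Suppose that $x_0>0$. Choose $y_0>0$ with $\nu(y>y_0)>0$, and let
$\delta=y_0x_0^2/2$. We have $\beta_1\ge X\ge x_0$. For $y>y_0$, and on the
event $\{X\le x_0+\delta\}$, which has positive probability, the integrand is
thus at least $(1-x_0+\delta)^k-(1-x_0)^k$. It is nonnegative elsewhere. This
contradicts the previous display for large $k$.

(ii) Let $x_n=\Psi(cSn^\gamma)$. As $S\ge\sum_i\beta_i=1$, we have
$x_n\ge m_n$ and $x_n/\psi(x_n)\le\tau_n$. We may therefore apply
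Lemma~\ref{lem:path} with $x=x_n$ and $\tau=\tau_n$.

Let $F^n_t$ be the value of $F^n$ for $\Pi_t$. The upward jumps of
$M^n(\cdot)$ have size one and intensity $F^n_t$. By Doob's inequality on
$[-t,0]$ and Lemma~\ref{lem:moments},
\[
  \Big\|\sup_{u\le t}\Big|U^n(u)-\int_0^uF^n_{-s}\dd s\Big|\,\Big\|_2
  \le C\sqrt{tn^\gamma}.
\]
For $t=r\tau_n$ the right-hand side is $C\sqrt{rm_n}$. Combining this with
\eqref{eq:mtau} and Lemmas~\ref{lem:mart} and~\ref{lem:moments}, we get for
large $n$
\[
  \frac{|M^n-x_n|}{m_n}\le
  \frac1c\int_0^\infty e^{-r}\big|n^{-\gamma}F^n_{-r\tau_n}-cS\big|\dd r+\cE_n,
  \qquad\E[\cE_n^2]\le C\tau_n .
\]
Define $S_t=\limsup_nF^n_t/(cn^\gamma)$ and
$X^K_t=\sup_{n\ge K}|n^{-\gamma}F^n_t-cS_t|$. These processes are measurable
and stationary. By Lemma~\ref{lem:moments} they are integrable, $S_0=S$ a.s.,
and $X^K_0\to0$ a.s.\ as $K\to\infty$. For $n\ge K$,
\[
  \big|n^{-\gamma}F^n_{-r\tau_n}-cS\big|\le X^K_{-r\tau_n}+c|S_{-r\tau_n}-S_0| .
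\]
By Lemma~\ref{lem:Leb}(ii), the upper limit of the integral above is a.s.\ at
most $X^K_0$ for every $K$. Hence the integral tends to $0$ a.s.

Let $\rho>1$ be rational. By \eqref{eq:summable}, $\cE_n\to0$ a.s.\ along
$n=\lceil\rho^j\rceil$, so $M^n/x_n\to1$ along this sequence. The sequences
$M^n$ and $x_n$ are non-decreasing, and $x_{n'}\le(n'/n)x_n$ for $n'\ge n$.
All limit points of $M^n/x_n$ therefore lie in $[1/\rho,\rho]$. Letting
$\rho\downarrow1$ proves (ii).

(iii) The function $G(q)=\Psi(cSq^\gamma)$ is a composition of Bernstein
functions, hence a Bernstein function. It is regularly varying with index
$\gamma/\alpha<1$, and $G^{-1}(y)=(\psi(y)/(cS))^{1/\gamma}$. The result
follows from Proposition~\ref{prop:paintbox}(iii).
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:paintbox}}\label{A:paintbox}

Let $H^n(z)=\sum_{B\in\Pi^n}(1-z^{|B|})$, so that $H^n(0)=M^n$. The next lemma
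follows the Poissonization argument of \citet{Kar}.

\begin{lemma}\label{lem:Karlin}
For each $z\in[0,1)$, almost surely $H^n(z)\sim\Phi(n(1-z))$.
\end{lemma}

\begin{proof}
We condition on $\beta$. If finitely many $\beta_i$ are positive, both sides
converge to their number. Otherwise $\Phi$ increases continuously to infinity.
Let $P$ be an independent Poisson process of rate $1$. The numbers of integers
of each color in $[P(q)]$ are independent Poisson variables with means
$q\beta_i$. Thus $H^{P(q)}(z)$ is a sum of independent variables with values
in $[0,1]$. Its mean is $\Phi(q(1-z))$, and its variance is at most its mean.

Choose $q_j$ with $\Phi(q_j(1-z))=j^2$. By Chebyshev's inequality and the
Borel-Cantelli lemma, $H^{P(q_j)}(z)\sim j^2$ a.s. As $H^n(z)$ is
non-decreasing in $n$, we get $H^{P(q)}(z)\sim\Phi(q(1-z))$ as $q\to\infty$.
For $\varepsilon\in(0,1)$ and large $n$ we have
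$P((1-\varepsilon)n)\le n\le P((1+\varepsilon)n)$. By concavity of $\Phi$, the
limit points of $H^n(z)/\Phi(n(1-z))$ lie in $[1-\varepsilon,1+\varepsilon]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paintbox}]
Point (i) is the case $z=0$ of Lemma~\ref{lem:Karlin}.

For (ii), we have $\Phi(n)\sim G(n)$. Both functions are increasing and
concave, so $\Phi(q)\sim G(q)$ as $q\to\infty$ through real values. By
Lemma~\ref{lem:Karlin}, a.s., for every rational $z\in[0,1)$,
\[
  \sum_k\mu^n_kz^k-\Big(1-\frac{G(n(1-z))}{G(n)}\Big)
  =\frac{G(n(1-z))}{G(n)}-\frac{H^n(z)}{M^n}\longrightarrow0 .
\]
The left-hand side is a difference of two probability generating functions, so
it is bounded by $2$ on the unit disk. By Vitali's theorem it tends to $0$
locally uniformly, and so does each of its coefficients.

For (iii), $G(n(1-z))/G(n)\to(1-z)^a$, and the same argument gives
$\mu^n_k\to\sigma_k(a)$. Let $a<1$, and let $N(x)$ be the number of indices
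$i$ with $\beta_i>x$. Then
\[
  \int_0^\infty e^{-qx}N(x)\dd x=\frac{\Phi(q)}q\sim\frac{G(q)}q,
\]
which is regularly varying with index $a-1<0$. Karamata's Tauberian theorem
and the monotone density theorem \citep[Section 1.7]{BGT} give
$N(x)\sim G(1/x)/\Gamma(1-a)$ as $x\to0$. Since
$N(\beta_i)<i\le N((1-\varepsilon)\beta_i)$ for every $\varepsilon\in(0,1)$,
we obtain $G(1/\beta_i)\sim\Gamma(1-a)i$. Applying the regularly varying
function $G^{-1}$ ends the proof.
\end{proof}

\end{document}
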